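# Tight Thresholds for Approximate Equilibria of Weighted Network Design and Congestion Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weighted network design games, in which the users of an arc split its cost in proportion to their weights, may have no pure Nash equilibrium. For weights in $[1,\rho]$, Chen and Roughgarden showed in 2006 that $O(\log\rho)$-approximate equilibria always exist, whereas $o(\log\rho/\log\log\rho)$-approximate equilibria need not. We close this gap and determine the leading constant: the existence threshold is $(1+o(1))\ln\rho/\ln\ln\rho$. For $n$ players with arbitrary weights, we show that it is $(1+o(1))\ln n/\ln\ln n$. Our potential argument can be phrased in a formulation from branch-and-cut methods, in which every player has one proxy for her cost and one for her best-response value. We construct these proxies explicitly, in a different unit for each player. The same approach also closes the gap between $\Omega(n/\log n)$ and $n$ for weighted congestion games with arbitrary nondecreasing costs. Here, the threshold is exactly the positive root of $a^n=(a+1)^{n-1}$, and we characterize all vectors of player-specific factors that can be guaranteed.

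**Keywords.** Approximate equilibria, Network design games, Weighted congestion games, Cost sharing, Potential functions.

**2020 Mathematics Subject Classification.** 91A10, 91A14, 91A43.

## 1. Introduction

Games in which players of different sizes share resources are a standard model for network formation (Anshelevich et al. 2008) and for routing (Harks and Klimm 2012). They also serve as test instances for equilibrium algorithms based on integer programming (Dragotto and Scatamacchia 2023; Hao et al. 2026). If all players have the same weight, the potential of Rosenthal (1973) yields a pure Nash equilibrium. With unequal weights, equilibria may fail to exist. One then asks for the smallest factor $\alpha$ such that some profile always leaves no player able to reduce her cost by a factor of more than $\alpha$.

For two basic models, this factor has not been known even up to constants. In network design games with proportional cost sharing and weights in $[1,\rho]$, it lies between $\Omega(\log\rho/\log\log\rho)$ and $O(\log\rho)$ (Chen and Roughgarden 2009). In $n$-player congestion games with nondecreasing costs, it lies between $\Omega(n/\log n)$ and $n$ (Christodoulou et al. 2023). In this paper, we (i) determine the first threshold including its leading constant, (ii) do the same in terms of the number of players, and (iii) determine the second threshold exactly for every $n$.

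### 1.1. Our Contributions

**Player-Wise Proxies.** Duguet et al. (2025) compute approximate equilibria of mixed-integer games by giving each player two proxy variables, one for her cost and one for her best-response value. The equilibrium condition then becomes one linear inequality per player, and the second proxy is controlled by best-response cuts. This system never adds up the costs of different players. Each player may therefore have her own approximation factor and her own unit of cost. In Section 3, we phrase a potential criterion for existence and a branching certificate for non-existence in these terms. We do not need the linear relaxations or the intersection cuts of their method.

**Existence in Network Design Games.** Let $\kappa$ be the minimum of the number of players and the ratio of the largest to the smallest weight. In Section 4.1, we show that every proportional cost-sharing game has an approximate equilibrium with factor
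$$(1+\gamma)\left(\kappa^\gamma+\frac1\gamma\right)\quad\text{for every }\gamma\in(0,1].$$
A suitable $\gamma$ gives $(1+o(1))\ln\kappa/\ln\ln\kappa$. The proof measures the cost of a player of weight $w$ in a unit proportional to $w^{\gamma}$. With a common unit, our criterion provably cannot beat the logarithmic bound; see Remark 3.3.

**A Matching Network.** In Section 4.2, we construct directed networks without an $a$-approximate equilibrium in which both the number of players and the weight ratio are $\exp((1+o(1))\,a\ln a)$. Hence, the leading constant $1$ is optimal for both parameters.

**Best-Approximate Equilibria in Congestion Games.** Duguet et al. (2025) propose to sample the Pareto frontier of approximation vectors of a given game. In Section 5, we determine the worst-case frontier for weighted congestion games with nondecreasing costs. If the players are numbered from heaviest to lightest, the factors $\alpha_1,\dots,\alpha_n$ can always be achieved simultaneously if and only if
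$$\alpha_k\ \ge\ \prod_{j>k}\left(1+\frac1{\alpha_j}\right)\quad\text{for all }k.$$
For a common factor, this gives the root of $a^n=(a+1)^{n-1}$, which is $(1+o(1))\,n/\ln n$.

### 1.2. Related Work

Network design games with fair cost sharing were introduced by Anshelevich et al. (2008), who prove existence of equilibria for some special weighted cases. Chen and Roughgarden (2009) give a weighted example without an equilibrium and prove the two bounds stated above. Their upper bound uses a potential that is logarithmic in the load. Giannakopoulos and Poças (2023) improve the trade-off between the approximation factor and the social cost, but their factor is still of order $\log\rho$. To our knowledge, this order has not been improved. In contrast to our bound, neither result gives a guarantee for a fixed number of players with arbitrary weights. Other works consider coalitional deviations (Albers 2009) or restore exact equilibria by changing the sharing rule (Gopalakrishnan et al. 2014; Kollias and Roughgarden 2015).

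For weighted congestion games with polynomial costs, approximate potentials are developed by Caragiannis et al. (2015), Hansknecht et al. (2014), and Caragiannis and Fanelli (2021). Hansknecht et al. (2014) also obtain tight bounds for two players. For arbitrary nondecreasing costs, Christodoulou et al. (2023) prove the upper bound $n$ and a lower bound of order $n/\ln n$. Our results show that their lower-bound construction is optimal.

Several of our tools come from these works. Comparing the marginal values of a potential with the players' costs, resource by resource, is the standard existence argument; see Giannakopoulos and Poças (2023, Lemma 1). Player-specific multipliers are those of the weighted potentials of Monderer and Shapley (1996). The function in Lemma 5.2 modifies the order-based potentials of Hansknecht et al. (2014) by adding multipliers and maximizing over all orders. A cascade of ever lighter players that follow a heavy one, with a crowd of small players closing the cycle, already underlies the lower bound of Chen and Roughgarden (2009). Our network is designed to avoid any constant-factor loss in this scheme. Finally, Lemma 5.3 is a version of the construction of Christodoulou et al. (2023) with player-specific parameters.

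## 2. Problem Statement

We write $[r]:=\{1,\dots,r\}$. A game has a player set $N=[n]$ and a finite set $E$ of resources. Player $i$ has a weight $w_i>0$ and a non-empty strategy set $X_i\subseteq 2^E$. For $S\subseteq N$, let $w(S):=\sum_{i\in S}w_i$. Given a profile $x\in\prod_i X_i$, we denote by $N_e(x):=\{i: e\in x_i\}$ the set of users of $e$ and call $w(N_e(x))$ its load. The cost of player $i$ is
$$\pi_i(x):=\sum_{e\in x_i}\pi_{i,e}(N_e(x)).$$
We consider two choices of the nonnegative functions $\pi_{i,e}$.

(i) In a *cost-sharing game*, resource $e$ has a cost $c_e\ge0$ and $\pi_{i,e}(S)=c_e w_i/w(S)$. It is a *network design game* if $E$ is the arc set of a directed graph and $X_i$ consists of all simple paths from the source of player $i$ to her sink.

(ii) In a *congestion game*, $\pi_{i,e}(S)=\ell_e(w(S))$ for a nondecreasing function $\ell_e:(0,\infty)\to[0,\infty)$.

For $\alpha\in[1,\infty)^N$, a profile $x$ is an *$\alpha$-Nash equilibrium* ($\alpha$-NE) if
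$$\pi_i(x)\le\alpha_i\,\pi_i(y_i,x_{-i})\quad\text{for all }i\in N,\ y_i\in X_i.$$
A deviation that violates this inequality is called *$\alpha$-improving*. If all entries of $\alpha$ equal $a$, we speak of an $a$-NE. Multiplying the cost of a player by a positive constant does not affect these notions, so it is irrelevant whether the costs in (ii) are multiplied by $w_i$.

We set $\rho:=w_{\max}/w_{\min}$ and $\kappa:=\min\{n,\rho\}$. By $\alpha^{\mathrm{wt}}(\nu)$, we denote the infimum of all $a\ge1$ such that every network design game with $\rho\le\nu$ has an $a$-NE. We define $\alpha^{\mathrm{pl}}(\nu)$ in the same way for games with $n\le\nu$.

## 3. Proxies and Certificates

For a profile $x$ and proxies $\xi,\eta\in\mathbb R^N$, consider the following conditions for all $i\in N$:
$$\xi_i\ge\pi_i(x),\tag{1}$$
$$\eta_i\le\pi_i(y_i,x_{-i})\quad\text{for all }y_i\in X_i,\tag{2}$$
$$\xi_i\le\alpha_i\eta_i.\tag{3}$$
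The inequalities in (2) are the best-response cuts. The next lemma is the purely multiplicative case of the reformulation in Duguet et al. (2025, Section 3).

**Lemma 3.1.** A profile $x$ is an $\alpha$-NE if and only if (1)–(3) has a solution $(\xi,\eta)$.

*Proof.* Chaining (1), (3), and (2) gives the equilibrium condition. Conversely, take $\xi_i=\pi_i(x)$ and $\eta_i=\min_{y_i}\pi_i(y_i,x_{-i})$. ∎

To prove existence, we define the cost proxies as functions of the profile in such a way that all cuts hold at the minimizer of a single function.

**Lemma 3.2.** Suppose that there are numbers $\mu_i>0$ and functions $\psi_e:2^N\to\mathbb R$ with
$$\mu_i\,\pi_{i,e}(S)\ \le\ \psi_e(S)-\psi_e(S\setminus\{i\})\ \le\ \alpha_i\mu_i\,\pi_{i,e}(S)\tag{4}$$
for all $e\in E$ and $i\in S\subseteq N$. Then, every minimizer of $\Psi(x):=\sum_{e\in E}\psi_e(N_e(x))$ is an $\alpha$-NE. Moreover, every sequence of $\alpha$-improving deviations is finite.

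*Proof.* Define
$$\xi_i(x):=\frac1{\mu_i}\sum_{e\in x_i}\bigl(\psi_e(N_e(x))-\psi_e(N_e(x)\setminus\{i\})\bigr).$$
By (4), we have $\pi_i(x)\le\xi_i(x)\le\alpha_i\pi_i(x)$ for every profile $x$. Furthermore,
$$\Psi(x)-\mu_i\xi_i(x)=\sum_{e\in E}\psi_e(N_e(x)\setminus\{i\})$$
does not depend on $x_i$. At a minimizer $x$ of $\Psi$, we thus get
$$\xi_i(x)\le\xi_i(y_i,x_{-i})\le\alpha_i\pi_i(y_i,x_{-i})\quad\text{for all }y_i\in X_i.$$
Hence, $\xi_i:=\xi_i(x)$ and $\eta_i:=\xi_i(x)/\alpha_i$ solve (1)–(3).

If $y_i$ is $\alpha$-improving at any profile $x$, then $\xi_i(y_i,x_{-i})\le\alpha_i\pi_i(y_i,x_{-i})<\pi_i(x)\le\xi_i(x)$. So $\Psi$ strictly decreases, which can happen only finitely often. ∎

**Remark 3.3.** The units $\mu_i$ are essential. Consider a cost-sharing game with weights $1,2,\dots,2^{n-1}$ and a resource with $c_e=1$. Suppose that (4) holds with $\mu_i=1$ and $\alpha_i=a$ for all $i$. Adding the players in increasing order of weight gives $\psi_e(N)-\psi_e(\emptyset)\ge n/2$. Adding them in decreasing order gives $\psi_e(N)-\psi_e(\emptyset)\le a\sum_{t\ge0}2^{-t}=2a$. Thus, $a\ge n/4>(\log_2\rho)/4$.

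For non-existence, we branch on the strategies and discard each branch with a single cut.

**Definition 3.4.** A set $B$ of profiles is *pruned by player $i$* if there are a strategy $y_i\in X_i$ and numbers $\xi_i^->\alpha_i\eta_i^+$ such that
$$\pi_i(x)\ge\xi_i^-\quad\text{and}\quad\pi_i(y_i,x_{-i})\le\eta_i^+\quad\text{for all }x\in B.$$

Both of our constructions have a *leader* $i_0$ and an ordered list of *followers* $i_1,\dots,i_r$. Every strategy of these players is assigned a *side* $\sigma\in\{0,1\}$. For $t\in[r]$, let $B_t^\sigma$ be the set of profiles in which $i_0,\dots,i_{t-1}$ are on side $\sigma$ and $i_t$ is on side $1-\sigma$. Let $B_0^\sigma$ be the set of profiles in which all of $i_0,\dots,i_r$ are on side $\sigma$.

**Lemma 3.5.** If $B_t^\sigma$ is pruned by $i_t$ for all $\sigma\in\{0,1\}$ and $t\in\{0,\dots,r\}$, then there is no $\alpha$-NE.

*Proof.* Every profile lies in one of the sets $B^\sigma_t$, as one sees by considering the side of the leader and the first follower, if any, on the other side. On a set pruned by $i$, Conditions (1) and (2) give $\xi_i\ge\xi_i^->\alpha_i\eta_i^+\ge\alpha_i\eta_i$, which contradicts (3). The claim follows from Lemma 3.1. ∎

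## 4. Weighted Network Design Games

This section is devoted to our main result.

**Theorem 4.1.** As $\nu\to\infty$, we have
$$\alpha^{\mathrm{wt}}(\nu)=(1+o(1))\frac{\ln\nu}{\ln\ln\nu}\quad\text{and}\quad\alpha^{\mathrm{pl}}(\nu)=(1+o(1))\frac{\ln\nu}{\ln\ln\nu}.$$

We first prove the upper bound, which holds for arbitrary strategy sets and thus also for undirected networks. Afterward, we construct directed networks that attain it.

### 4.1. Existence

**Theorem 4.2.** For every $\gamma\in(0,1]$, every cost-sharing game has an $a$-NE with
$$a=(1+\gamma)\left(\kappa^\gamma+\frac1\gamma\right).$$

To define the functions $\psi_e$, we give player $j$ the cutoff $\tau_j:=\min\{nw_j,w_{\max}\}$. For $t\in(0,w_{\max}]$ and $S\subseteq N$, let
$$W_t(S):=\sum_{j\in S:\ \tau_j\ge t}w_j\qquad\text{and}\qquad\psi(S):=\int_0^{w_{\max}}\gamma t^{\gamma-1}\ln\left(1+\frac{W_t(S)}{t}\right)dt.$$
The integral is finite since $\gamma>0$. We only use two properties of the cutoffs, namely
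$$1\le\frac{\tau_j}{w_j}\le\kappa\qquad\text{and}\qquad w(S)-t\le W_t(S)\le w(S).\tag{5}$$
For the second one, note that $\tau_j<t\le w_{\max}$ implies $w_j<t/n$. Hence, the players omitted from $W_t(S)$ have total weight at most $t$.

**Lemma 4.3.** For all $i\in S\subseteq N$, we have
$$\frac{w_i^\gamma}{1+\gamma}\cdot\frac{w_i}{w(S)}\ \le\ \psi(S)-\psi(S\setminus\{i\})\ \le\ w_i^\gamma\left(\kappa^\gamma+\frac1\gamma\right)\frac{w_i}{w(S)}.$$

*Proof.* Let $u:=w(S\setminus\{i\})/w_i$, so that $w_i/w(S)=1/(1+u)$. Player $i$ contributes to $W_t(S)$ exactly for $t\le\tau_i$. Substituting $t=w_is$, we obtain
$$\Delta:=\frac{\psi(S)-\psi(S\setminus\{i\})}{w_i^\gamma}=\int_0^{\tau_i/w_i}\gamma s^{\gamma-1}\ln\left(1+\frac1{D(s)}\right)ds$$
with $D(s):=s+W_{w_is}(S\setminus\{i\})/w_i$. By (5), we have
$$\max\{s,u\}\le D(s)\le s+u.$$

We start with the lower bound. It holds that
$$\ln\left(1+\frac1{D(s)}\right)\ge\frac1{1+D(s)}\ge\frac1{(1+u)(1+s)}\ge\frac{1-s}{1+u}.$$
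Restricting the integral to $(0,1]$ therefore gives
$$\Delta\ge\frac1{1+u}\int_0^1\gamma s^{\gamma-1}(1-s)\,ds=\frac1{(1+\gamma)(1+u)}.$$

For the upper bound, we use $\ln(1+1/v)=\int_v^\infty\frac{dr}{r(1+r)}$ and exchange the order of integration:
$$\Delta\le\int_0^\kappa\gamma s^{\gamma-1}\int_{\max\{s,u\}}^\infty\frac{dr}{r(1+r)}\,ds=\int_u^\infty\frac{\min\{r,\kappa\}^\gamma}{r(1+r)}\,dr\le\int_u^\infty\frac{\kappa^\gamma+r^{\gamma-1}}{(1+r)^2}\,dr.$$
The last step follows from $\frac{1}{r(1+r)}=\frac{1+1/r}{(1+r)^2}$. The term with $\kappa^\gamma$ integrates to $\kappa^\gamma/(1+u)$. In the other term, we substitute $r=u+(1+u)y$. Then, $1+r=(1+u)(1+y)$ and $r\ge y$. Since $\gamma\le1$, we get
$$\int_u^\infty\frac{r^{\gamma-1}}{(1+r)^2}\,dr\le\frac1{1+u}\int_0^\infty\frac{y^{\gamma-1}}{(1+y)^{1+\gamma}}\,dy=\frac1{\gamma(1+u)},$$
because the last integrand is the derivative of $\frac1\gamma\bigl(\frac{y}{1+y}\bigr)^\gamma$. ∎

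*Proof of Theorem 4.2.* By Lemma 4.3, Condition (4) holds with $\psi_e:=c_e\psi$, $\mu_i:=w_i^\gamma/(1+\gamma)$, and $\alpha_i:=a$. The claim follows from Lemma 3.2. ∎

If $\kappa\le\nu$ and $\nu$ is large, we choose
$$\gamma:=\frac{\ln\ln\nu-2\ln\ln\ln\nu}{\ln\nu}.\tag{6}$$
Then, $\gamma\to0$ and $\kappa^\gamma\le\nu^\gamma=\ln\nu/(\ln\ln\nu)^2$. Thus, Theorem 4.2 yields a factor of at most $(1+o(1))\ln\nu/\ln\ln\nu$.

**Remark 4.4.** In terms of $\rho$, this factor can be combined with a logarithmic bound on the social cost, i.e., on the total cost of the used resources. Normalize $w_{\min}=1$ and take $\tau_j=\rho$ for all $j$. Then, (5) and Lemma 4.3 hold with $\rho$ in place of $\kappa$. For $S\neq\emptyset$, we have
$$\frac1\gamma=\int_0^1\gamma t^{\gamma-1}\ln\frac1t\,dt\le\psi(S)\le\int_0^\rho\gamma t^{\gamma-1}\ln\frac{(n+1)\rho}{t}\,dt=\rho^\gamma\left(\frac1\gamma+\ln(n+1)\right).$$
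Hence, a minimizer of $\Psi$ costs at most $\rho^\gamma(1+\gamma\ln(n+1))$ times the optimum. For large $\rho$ and $\gamma$ as in (6) with $\nu=\rho$, this ratio is at most $\ln\rho+\ln(n+1)$.

### 4.2. Non-Existence

**Theorem 4.5.** For every integer $a\ge5$, there is a network design game without an $a$-NE such that, as $a\to\infty$,
$$\ln\rho=(1+o(1))\,a\ln a\quad\text{and}\quad\ln n=(1+o(1))\,a\ln a.$$

The idea is as follows. The leader chooses one of two copies of a network. She is followed by $q$ stages of ever lighter players, who profit from the arcs paid for by heavier ones. Each follower also pays for arcs of her own, so the amount at stake grows from stage to stage. In the end, it suffices to move a large grid of unit-weight players. These players make the other choice of the leader much cheaper than her current one.

**Parameters.** Let
$$b:=a+2,\quad Q:=a^2,\quad M:=\lceil e^{a/\ln a}\rceil,\quad H:=\sum_{m=1}^M\frac1m,\quad\theta:=\frac Hb,$$
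and let $q\ge2$ be the smallest integer with
$$\theta^3(1+\theta)^{q-2}\ge4a\ln(1+4a).\tag{7}$$
The weights are taken from $v_j:=(MQ)^{q+1-j}$, $j=0,\dots,q+1$. In particular, $v_{q+1}=1$ and $\rho=v_0$. We further set
$$K:=4a\rho\qquad\text{and}\qquad\Lambda:=\sum_{k=1}^K\frac1{\rho+k}\le\ln(1+4a).$$
Finally, let $C_1:=1$ and $C_j:=\theta(1+\theta)^{j-2}$ for $j\ge2$, so that
$$C_j=\theta\,(C_1+\dots+C_{j-1})\quad\text{for }j\ge2.\tag{8}$$

**The Network.** For each side $\sigma\in\{0,1\}$, there are the following *priced* arcs, no two of which share a node.

| Arc | Indices | Cost |
|---|---|---|
| root arc $g^\sigma$ | | $1$ |
| stage arc $h^\sigma_{j,m}$ | $j\in[q-1]$, $m\in[M]$ | $C_j/(bm)$ |
| row arc $r^\sigma_{p,k}$ | $p\in[M]$, $k\in[K]$ | $C_q/(b\Lambda p(\rho+k))$ |
| column arc $f^\sigma_{p,m}$ | $p,m\in[M]$ | $C_q/(b^2\Lambda pm)$ |

All other arcs are *free*, i.e., they have cost $0$. A sequence of priced arcs is turned into a *line* by adding a free arc from the head of each arc to the tail of the next one. For each side, we form

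- the stage line $\mathcal L^\sigma$ from $h^\sigma_{q-1,1},\dots,h^\sigma_{q-1,M},h^\sigma_{q-2,1},\dots,h^\sigma_{1,M}$, whose last node we call $z^\sigma$;
- for each $p\in[M]$, the row line $\mathcal R_p^\sigma$ from $r^\sigma_{p,1},\dots,r^\sigma_{p,K}$;
- the column line $\mathcal F^\sigma$ from all arcs $f^\sigma_{p,m}$ in any order.

In addition, there are free arcs

(a) from $z^\sigma$ to the tail of every $h^\sigma_{j,m}$ with $j\ge2$ and to the first node of every $\mathcal R^\sigma_p$;

(b) from the head of every $h^\sigma_{1,m}$ to the tail of $g^\sigma$;

(c) from the head of $r^\sigma_{p,k}$ to the tail of $f^\sigma_{p,m}$ for all $p,k,m$;

(d) from the head of $g^\sigma$ to the first node of $\mathcal F^{1-\sigma}$.

**The Players.** Each player has a private source and a private sink. These are only incident to free arcs from the source to her *entry* nodes and from her *exit* nodes to the sink.

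The leader has weight $\rho$. For both $\sigma$, she can enter at the tail of $g^\sigma$ and exit at the last node of $\mathcal F^{1-\sigma}$. For each $\sigma$, there is an *anchor* of weight $\rho$, who enters at the first node of $\mathcal F^\sigma$ and exits at its last node.

The followers are the *stage players* $(j,m)\in[q]\times[M]$ and the *grid players* $(p,k,m)\in[M]\times[K]\times[M]$. Each of them has an entry node, an exit node, *input* arcs, and *own* arcs on both sides. They are listed in the following table, in which we omit $\sigma$.

| Follower | Weight | Entry | Exit | Input arcs | Own arcs |
|---|---|---|---|---|---|
| $(1,m)$ | $v_1$ | tail of $h_{1,m}$ | head of $g$ | $g$ | $h_{1,m}$ |
| $(j,m)$, $1<j<q$ | $v_j$ | tail of $h_{j-1,1}$ | head of $h_{j,m}$ | all $h_{j',m'}$ with $j'<j$ | $h_{j,m}$ |
| $(q,m)$ | $v_q$ | tail of $h_{q-1,1}$ | head of $r_{m,K}$ | all stage arcs | $r_{m,1},\dots,r_{m,K}$ |
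| $(p,k,m)$ | $1$ | tail of $r_{p,k}$ | head of $f_{p,m}$ | $r_{p,k}$ | $f_{p,m}$ |

The side of a path is the side of its entry node. In the order of the followers, the stage players come first, sorted by increasing $j$ and then by decreasing $m$. The grid players follow, sorted by increasing $p$, then by increasing $k$, and then by decreasing $m$.

A follower may have many paths on each side. The next lemma collects all we need to know about them.

**Lemma 4.6.** The following statements hold.

(i) The leader has exactly one path on side $\sigma$, and its priced arcs are $g^\sigma$ and those of $\mathcal F^{1-\sigma}$. Each anchor has exactly one path, which runs along her column line.

(ii) Every path of a follower on side $\sigma$ contains her input arcs and her own arcs of side $\sigma$, and it contains no priced arc of side $1-\sigma$. One of these paths, her *standard path*, contains no further priced arcs.

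(iii) No path of a grid player contains a root arc or a stage arc. The arc $r^\sigma_{p,k}$ lies only on paths of the stage player $(q,p)$ and of grid players $(p,k',m)$ with $k'\le k$.

*Proof.* We call the lines and the root arcs *blocks*. No path passes through the source or sink of another player, and arcs between different blocks only lead along
$$\mathcal L^\sigma\to\mathcal R^\sigma_p\to\mathcal F^\sigma\qquad\text{and}\qquad\mathcal L^\sigma\to g^\sigma\to\mathcal F^{1-\sigma}.$$
Within a line, all arcs follow its order, except for those leaving $z^\sigma$. Moreover, the tail of a priced arc has no other outgoing arc, and its head has no other incoming arc. This proves (i).

For (iii), note that a grid player $(p,k',m)$ can only reach column arcs and the row arcs of $\mathcal R^\sigma_p$ from position $k'$ on. Among the stage players, only $(q,p)$ can reach her sink from $\mathcal R_p^\sigma$. By (i), the leader and the anchors use no row arcs.

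It remains to prove (ii). Only the arcs in (d) change sides. Grid players cannot reach them, and stage players cannot reach their sinks after using them. Hence, every follower stays on her side. For a player of stage $1$ or a grid player, the two required arcs are those at her entry and exit nodes, and an arc from (b) or (c) joins them directly.

Now consider a stage player $(j,m)$ with $j\ge2$. Her exit node lies on a row line or precedes her entry node on $\mathcal L^\sigma$. She must therefore first follow $\mathcal L^\sigma$ up to $z^\sigma$, which traverses exactly her input arcs. If $j<q$, she can reach her exit node only via $h^\sigma_{j,m}$. If $j=q$, she can enter $\mathcal R^\sigma_m$ only at its first node and has to traverse all of it. In both cases, an arc from (a) gives the standard path. ∎

We now verify the assumption of Lemma 3.5, starting with the followers.

**Lemma 4.7.** For every $t\ge1$ and $\sigma\in\{0,1\}$, the set $B^\sigma_t$ is pruned by the follower $i_t$.

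*Proof.* Let $i:=i_t$, let $m$ be her last index, and let $C$ be the total cost of her input arcs on one side. Denote by $y_i$ her standard path on side $\sigma$. We show that every $x\in B^\sigma_t$ satisfies
$$\pi_i(x)\ge\frac{C}{m(1+2/Q)}\qquad\text{and}\qquad\pi_i(y_i,x_{-i})\le\frac Cm\left(\frac1Q+\frac1b\right).\tag{9}$$
This suffices because
$$a\left(1+\frac2Q\right)\left(\frac1Q+\frac1b\right)=\frac{a^4+a^3+4a^2+2a+4}{a^4+2a^3}<1\quad\text{for }a\ge5.$$

First, let $i=(j,m)$ be a stage player. For $j'<q$, the stage arcs of stage $j'$ cost $\theta C_{j'}$ in total on each side. By (8) and $C_1=1$, we thus have $C=C_j$. In $x$, player $i$ uses all of her input arcs of side $1-\sigma$. By Lemma 4.6, the only possible users of these arcs are the players $(j,m')$ with $m'\le m$ and the players of later stages. Their total weight is at most
$$mv_j+M\sum_{j'=j+1}^{q}v_{j'}\le\left(m+\frac2Q\right)v_j\le m\left(1+\frac2Q\right)v_j,$$
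which gives the first bound in (9).

On side $\sigma$, each of her input arcs is used by the leader or by its owner, who belongs to an earlier stage. This user has weight at least $MQv_j$. After deviating, player $i$ hence pays at most $C/(MQ)\le C/(mQ)$ for her input arcs. Her own arcs cost $C/(bm)$ in total; for $j=q$, this follows from the definition of $\Lambda$. This gives the second bound.

Second, let $i=(p,k,m)$ be a grid player, so that $C=C_q/(b\Lambda p(\rho+k))$. The following players precede $i$ and are thus on side $\sigma$: the stage player $(q,p)$, all $(p,k',m')$ with $k'<k$, and all $(p,k,m')$ with $m'>m$. By Lemma 4.6, the arc $r^{1-\sigma}_{p,k}$ is used by $i$ and has at most $m$ users, all of weight $1$. Therefore, $\pi_i(x)\ge C/m$.

After deviating, she shares $r^\sigma_{p,k}$ with $(q,p)$, who has weight $MQ$, and so pays at most $C/(mQ)$ for it. The arc $f^\sigma_{p,m}$ is then used by an anchor, by the players $(p,k',m)$ with $k'<k$, and by herself. Its load is at least $\rho+k$, and her share is at most
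$$\frac{C_q}{b^2\Lambda pm(\rho+k)}=\frac{C}{bm}.$$
This proves (9). ∎

**Lemma 4.8.** For $\sigma\in\{0,1\}$, the set $B^\sigma_0$ is pruned by the leader.

*Proof.* By (7), the total cost of a column line is
$$T:=\frac{C_qH^2}{b^2\Lambda}=\frac{\theta^3(1+\theta)^{q-2}}{\Lambda}\ge4a.$$
In a profile from $B_0^\sigma$, no follower uses a priced arc of side $1-\sigma$. The leader thus shares $\mathcal F^{1-\sigma}$ with one anchor only and pays at least $T/2$.

Every arc $f^\sigma_{p,m}$ is used by the other anchor and by the $K$ grid players $(p,k,m)$, $k\in[K]$. If the leader switches sides, its load is at least $2\rho+K=(4a+2)\rho$. She then pays at most $1+T/(4a+2)$, including the root arc. The claim follows from
$$a\left(1+\frac T{4a+2}\right)<\frac T4+\frac T4.\qquad∎$$

*Proof of Theorem 4.5.* By Lemmas 3.5, 4.7, and 4.8, the game has no $a$-NE. It remains to estimate its size. Both $H$ and $\ln(MQ)$ equal $(1+o(1))\,a/\ln a$. Hence, both $\theta$ and $\ln(1+\theta)$ equal $(1+o(1))/\ln a$, and (7) yields
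$$q=\frac{\ln\bigl(4a\ln(1+4a)/\theta^{3}\bigr)}{\ln(1+\theta)}+O(1)=(1+o(1))(\ln a)^2.$$
Consequently, $\ln\rho=(q+1)\ln(MQ)=(1+o(1))\,a\ln a$. The number of players is $n=3+qM+4a\rho M^2$, so $\ln n=(1+o(1))\,a\ln a$ as well. ∎

*Proof of Theorem 4.1.* Each of $\rho\le\nu$ and $n\le\nu$ implies $\kappa\le\nu$. Both upper bounds thus follow from Theorem 4.2 and (6).

For the lower bounds, fix $\varepsilon\in(0,1)$ and let $a:=\lfloor(1-\varepsilon)\ln\nu/\ln\ln\nu\rfloor$. For large $\nu$, we have $a\ln a\le(1-\varepsilon)\ln\nu$, so the game from Theorem 4.5 satisfies $\rho\le\nu$ and $n\le\nu$. It has no $a'$-NE for any $a'\le a$. Hence, both thresholds are at least $a$, and $\varepsilon$ was arbitrary. ∎

**Remark 4.9.** Suppose that we also allow an additive error $\beta_i\ge0$, i.e., we only require $\pi_i(x)\le\alpha_i\pi_i(y_i,x_{-i})+\beta_i$. This does not change the thresholds. A game without an $\alpha$-NE has finitely many profiles, each of which violates some condition strictly. Scaling all costs makes these violations larger than every $\beta_i$.

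## 5. Best-Approximate Equilibria in Congestion Games

We now turn to nondecreasing costs. For $\alpha\in[1,\infty)^n$ and $k\in[n]$, let
$$P_k:=\prod_{j=k+1}^n\left(1+\frac1{\alpha_j}\right),$$
where $P_n=1$.

**Theorem 5.1.** Let $\alpha\in[1,\infty)^n$. Every congestion game with weights $w_1\ge\dots\ge w_n$ has an $\alpha$-NE if and only if $\alpha_k\ge P_k$ holds for all $k\in[n]$.

The two directions are the content of the next two lemmas.

**Lemma 5.2.** If $w_1\ge\dots\ge w_n$ and $\alpha_k\ge P_k$ for all $k$, then (4) can be satisfied with $\mu_k:=P_k/\alpha_k$.

*Proof.* By assumption, $0<\mu_k\le1$. Since $P_{k-1}=P_k+\mu_k$ for $k\ge2$, we have
$$\alpha_k\mu_k=P_k=1+\sum_{j>k}\mu_j.\tag{10}$$
Fix a resource $e$ and write $\ell:=\ell_e$. For a linear order $\prec$ on $S\subseteq N$ and $j\in S$, let $u_j$ be the total weight of $j$ and her predecessors. Define $\psi_e(\emptyset):=0$ and
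$$\psi_e(S):=\max_{\prec}\ \sum_{j\in S}\mu_j\,\ell(u_j).$$
Let $i\in S$. Appending $i$ to a maximizing order of $S\setminus\{i\}$ shows that
$$\psi_e(S)\ge\psi_e(S\setminus\{i\})+\mu_i\ell(w(S)),$$
which is the first inequality in (4).

For the second one, we take a maximizing order $\prec$ of $S$ and delete $i$ from it. This gives
$$\psi_e(S)-\psi_e(S\setminus\{i\})\le\mu_i\ell(u_i)+\sum_{j\succ i}\mu_j\bigl(\ell(u_j)-\ell(u_j-w_i)\bigr).$$
Each summand with index $j>i$ is at most $\mu_j\ell(w(S))$. Let $j_1\prec\dots\prec j_r$ be the remaining players in the sum, and set $j_0:=i$. For $t\in[r]$, we have $j_t<i$ and hence $w_{j_t}\ge w_i$, so that
$$u_{j_t}-w_i\ge u_{j_t}-w_{j_t}\ge u_{j_{t-1}}.$$
As $\ell$ is nondecreasing and all $\mu_j$ are at most $1$, their summands and the term $\mu_i\ell(u_i)$ add up to at most
$$\ell(u_{j_0})+\sum_{t=1}^r\bigl(\ell(u_{j_t})-\ell(u_{j_{t-1}})\bigr)=\ell(u_{j_r})\le\ell(w(S)).$$
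By (10), we conclude that
$$\psi_e(S)-\psi_e(S\setminus\{i\})\le\Bigl(1+\sum_{j>i}\mu_j\Bigr)\ell(w(S))=\alpha_i\mu_i\,\ell(w(S)).\qquad∎$$

**Lemma 5.3.** If $\alpha_k<P_k$ for some $k$, then there is a congestion game with weights $w_j=2^{n-j}$ that has no $\alpha$-NE.

*Proof.* Note that $k<n$. For $j>k$, choose $\alpha_j'>\alpha_j$ such that $\alpha_k<\prod_{j>k}(1+1/\alpha_j')$ still holds. Set $c_k:=1$ and $c_j:=(c_k+\dots+c_{j-1})/\alpha_j'$ for $j>k$. Then,
$$c_k+\dots+c_n=\prod_{j>k}\left(1+\frac1{\alpha'_j}\right)>\alpha_k.$$

Every player $j<k$ has a single strategy, which consists of a private resource. Player $k$ is the leader, and $k+1,\dots,n$ are the followers in this order. There are resources $e^\sigma_j$ for $j\ge k$ and $\sigma\in\{0,1\}$. Their cost functions are step functions:

- $e^\sigma_k$ costs $c_k$ if its load is at least $w_k$, and $0$ otherwise;
- for $j>k$, $e^\sigma_j$ costs $c_j$ if its load is at least $w_k+w_j$, and $0$ otherwise.

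The only strategy of the leader on side $\sigma$ is $\{e^\sigma_j:j\ge k\}$. The only strategy of follower $j$ on side $\sigma$ is $\{e^\sigma_j\}\cup\{e^{1-\sigma}_l:k\le l<j\}$. Apart from $k$ and $j$, only players $l>j$ can use $e_j^\sigma$, and their total weight is less than $w_j$. Hence, $e^\sigma_j$ costs $c_j$ if both $k$ and $j$ are on side $\sigma$, and it costs $0$ otherwise.

Suppose that $k,\dots,j-1$ are on side $\sigma$ and that $j$ is on side $1-\sigma$. Then, $j$ pays $c_k+\dots+c_{j-1}=\alpha_j'c_j$, whereas she pays $c_j$ after switching. If all of $k,\dots,n$ are on side $\sigma$, the leader pays $c_k+\dots+c_n>\alpha_k$, whereas she pays $c_k=1$ after switching. Thus, Lemma 3.5 applies. ∎

*Proof of Theorem 5.1.* Sufficiency follows from Lemmas 3.2 and 5.2, and necessity is Lemma 5.3. ∎

**Corollary 5.4.** Let $n\ge2$ and let $a_n$ be the positive root of $a^n=(a+1)^{n-1}$. Every $n$-player congestion game has an $a$-NE if and only if $a\ge a_n$. Moreover, $a_n=(1+o(1))\,n/\ln n$.

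*Proof.* For a common factor $a$, the strongest condition in Theorem 5.1 is $a\ge(1+1/a)^{n-1}$. Its left-hand side increases in $a$ and its right-hand side decreases, so it is equivalent to $a\ge a_n$. From $\ln a_n=(n-1)\ln(1+1/a_n)$, we get $a_n\to\infty$ and then $a_n\ln a_n=(1+o(1))\,n$. ∎

**Remark 5.5.** The vector $\alpha=(n,n-1,\dots,1)$ satisfies all conditions of Theorem 5.1 with equality. Hence, there is always a profile in which the lightest player plays an exact best response and the $k$-th lightest player is within a factor $k$ of her best-response value.

## 6. Conclusion

We determined the existence threshold for approximate pure equilibria in weighted network design games up to a factor $1+o(1)$, both in the weight ratio and in the number of players. For weighted congestion games with nondecreasing costs, we characterized the guaranteed approximation vectors exactly. In both cases, the equilibria arise from cost proxies that are measured in player-specific units, and every sequence of sufficiently improving deviations reaches one.

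Our results do not bound the length of such sequences and do not give a polynomial-time algorithm. The lower bound in Section 4.2 relies on directed arcs and on distinct sources and sinks, so it does not address more restricted networks. Natural next steps are to find the second-order term in Theorem 4.1 and the optimal social cost of equilibria near the threshold.

## Use of AI

This paper, including its proofs, was written by Anthropic's Claude. It has not been refereed or formally verified.
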